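\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\what}{\widehat}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}

\begin{document}
\title[Finite quotients and the Thurston norm]{Finite quotients, twisted Alexander polynomials and the Thurston norm of free-by-cyclic groups}
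\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every free-by-cyclic group has a representation with finite image whose twisted Alexander polynomials compute the Thurston norm of all cohomology classes, fibered or not. It follows that a $\what{\Z}^\times$-regular isomorphism between the profinite completions of two free-by-cyclic groups induces an isometry of the Thurston norms. More generally, we show that if the fundamental group of a finite complex is virtually residually poly-$\Z$, then its $L^2$-Betti numbers are attained exactly by a representation with finite image. If the complex is $L^2$-acyclic, then so are its twisted $L^2$-Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent to which the Thurston norm of a free-by-cyclic group can be read off from its finite quotients. By a \emph{free-by-cyclic group} we mean a group $F\rtimes\Z$, where $F$ is a non-trivial free group of finite rank.

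For aspherical 3-manifolds the corresponding problem is well understood. Friedl--Vidussi \cite{FV15} and Friedl--Nagel \cite{FN15} proved that twisted Alexander polynomials detect the Thurston norm. Boileau--Friedl \cite{BF20} deduced that regular isomorphisms of profinite completions preserve the norm, and Liu \cite{Li23} dispensed with regularity for hyperbolic manifolds. Apart from the case of graph manifolds, these results depend on virtual fibering theorems: after passing to a finite cover, the given class becomes a limit of fibered classes.

We recall how the norm is defined for groups. Let $X$ be a finite connected CW-complex with fundamental group $G$, and suppose that $X$ is \emph{$L^2$-acyclic}, that is, all $L^2$-Betti numbers of $\wti X$ vanish. For an epimorphism $\phi\colon G\to\Z$ we put
\[ x_X(\phi):=\sum_i(-1)^{i+1}\,b_i^{(2)}\big(\wti X;\ker\phi\big), \]
and we set $x_X(m\phi):=|m|\,x_X(\phi)$ for $m\in\Z$. Up to sign this is the twisted $L^2$-Euler characteristic of Friedl--L\"uck \cite{FL19}, who identified it with the Thurston norm for a large class of 3-manifolds. If $G$ is free-by-cyclic and $X$ is the mapping torus of a graph, then $x_G(\phi):=x_X(\phi)$ equals $b_1^{(2)}(\ker\phi)$ for every epimorphism $\phi$. Funke--Kielak \cite{FK18} proved that $x_G$ extends to a seminorm on $H^1(G;\R)$, the \emph{Thurston norm} of $G$. They also showed that it bounds the Alexander norm from above, and that the two agree when the monodromy is unipotent and of polynomial growth.

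If $\phi$ is \emph{fibered}, meaning that its kernel is finitely generated, then the ordinary Alexander polynomial already computes $x_G(\phi)$. The work of Bridson--Reid \cite{BR20} and Hughes--Kudlinska \cite{HK25} on profinite completions of free-by-cyclic groups deals with such classes. The difficulty lies with the other classes. Hyperbolic free-by-cyclic groups are virtually special \cite{HW15,Ag13}, so for them Kielak's fibering theorem \cite{Ki20} can take the place of virtual fibering of 3-manifolds. But many free-by-cyclic groups, for instance those that contain Gersten's group \cite{Ge94}, are not virtually special. Our main theorem needs no hypothesis of this kind. The twisted Alexander polynomials $\Delta^\alpha_{G,\phi,i}$ in its statement are recalled in Section~\ref{section:deftap}.

\begin{theorem}\label{mainthm}
Let $G$ be a free-by-cyclic group. There exists a representation $\alpha\colon G\to\GL(k,\Z)$ with finite image such that for every non-zero $\phi\in H^1(G;\Z)$ we have $\Delta^\alpha_{G,\phi,1}\neq0$ and
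\[ x_G(\phi)=\tfrac1k\left(\deg\Delta^\alpha_{G,\phi,1}-\deg\Delta^\alpha_{G,\phi,0}\right). \]
\end{theorem}

Write $H(G)$ for the quotient of $H_1(G;\Z)$ by its torsion subgroup. Following \cite{Li23} we call an isomorphism $f\colon\what{G_1}\to\what{G_2}$ \emph{$\what\Z^\times$-regular} if it induces a map $H(G_1)\otimes\what\Z\to H(G_2)\otimes\what\Z$ of the form $f_0\otimes u$, where $f_0\colon H(G_1)\to H(G_2)$ is an isomorphism and $u\in\what\Z^\times$.

\begin{theorem}\label{thm:profinite}
Let $G_1$ and $G_2$ be free-by-cyclic groups and let $f\colon\what{G_1}\to\what{G_2}$ be a $\what\Z^\times$-regular isomorphism. Then
\[ x_{G_2}(\phi)=x_{G_1}(f_0^*\phi)\qquad\text{for all }\phi\in H^1(G_2;\R). \]
\end{theorem}

The hypothesis does not say that the groups are isomorphic. Indeed, Nyberg-Brodda \cite{NB26} showed that free-by-cyclic groups are not determined among each other by their profinite completions.

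Both theorems hold in much greater generality. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. It is \emph{residually poly-$\Z$} if every non-trivial element survives in a poly-$\Z$ quotient. A group $F\rtimes\Z$ has this property, as one sees by dividing by the terms of the lower central series of $F$. The same holds with $F$ replaced by any finitely generated residually torsion-free nilpotent group, such as an orientable surface group or a right-angled Artin group. Finitely generated virtually special groups are virtually residually poly-$\Z$.

\begin{theorem}\label{thm:complexes}
Let $X$ be a finite connected $L^2$-acyclic CW-complex whose fundamental group $G$ is virtually residually poly-$\Z$. There exists a representation $\alpha\colon G\to\GL(k,\Z)$ with finite image such that for every non-zero $\phi\in H^1(X;\Z)$ all the polynomials $\Delta^\alpha_{X,\phi,i}$ are non-zero and
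\[ x_X(\phi)=\tfrac1k\sum_i(-1)^{i+1}\deg\Delta^\alpha_{X,\phi,i}. \]
\end{theorem}

In place of virtual fibering we use the following statement about the von Neumann rank $\rk_G$ of matrices over group rings.

\begin{theorem}\label{thm:ranks}
Let $G$ be a finitely generated virtually residually poly-$\Z$ group and let $A_1,\dots,A_l$ be matrices over $\Q[G]$. There exists a representation $\alpha\colon G\to\GL(k,\Z)$ with finite image such that
\[ \rank\alpha(A_j)=k\cdot\rk_G(A_j)\qquad\text{for }j=1,\dots,l. \]
\end{theorem}

Applying this to boundary matrices we see that any finite complex $X$ with such a fundamental group has a representation $\alpha$ with finite image for which $\dim H_i^\alpha(X;\Q^k)=k\cdot b_i^{(2)}(\wti X)$ for all $i$. L\"uck's approximation theorem gives these equalities only in the limit. That is not enough for our purposes, since an arbitrarily small relative error in a rank can make a determinant vanish.

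\begin{remark}
\textbf{1.} For free groups, statements of the type of Theorem~\ref{thm:ranks} are known; compare Friedman's work on twisted homology of sheaves on graphs \cite{Fr15}. The new point is the case of polycyclic groups. There we use characters of an abelian normal subgroup on which conjugation acts through Galois automorphisms. This is an elementary relative of the idea of Borisov--Sapir \cite{BS05} of making an endomorphism act like the Frobenius map.

\textbf{2.} In Theorem~\ref{thm:profinite} we do not remove the regularity assumption. It holds automatically when the first Betti number is one, see Corollary~\ref{cor:b1}. We also obtain no bound on the dimension $k$.
\end{remark}

Section~\ref{section:prelim} collects what we need about von Neumann ranks. Theorem~\ref{thm:ranks} is proved in Section~\ref{section:ranks}. In Section~\ref{section:tap} we express degrees of determinants in terms of ranks and deduce Theorems~\ref{thm:complexes} and~\ref{mainthm}. Section~\ref{section:profinite} contains the proof of a more general form of Theorem~\ref{thm:profinite}.

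\subsection*{Convention}
Matrices act from the right on row vectors. A \emph{finite representation} of $G$ is a homomorphism $G\to\GL(k,\Q)$, $k\geq1$, with finite image. Any such representation is conjugate to one with values in $\GL(k,\Z)$. We apply representations to matrices over $\Q[G]$ entry by entry.

\section{Ranks of matrices over group rings}\label{section:prelim}

\subsection{The von Neumann rank}\label{section:facts}
For a matrix $A$ over $\Q[G]$ let $\rk_G(A)$ be the von Neumann dimension of the closure of the image of the operator that $A$ defines between powers of $\ell^2(G)$. We use the following known facts. General references are \cite[Chapters~1, 10 and~13]{Lu02}.

\begin{enumerate}
\item[(R1)] Let $G_0\subset G$ have index $m<\infty$. A matrix $A$ over $\Q[G]$ defines a map of free left $\Q[G_0]$-modules, hence a matrix $A'$ over $\Q[G_0]$, and $\rk_{G_0}(A')=m\cdot\rk_G(A)$. If $\beta$ is a finite representation of $G_0$, then the induced representation $\alpha$ of $G$ is finite and $\alpha(A)=\beta(A')$ in suitable bases.
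\item[(R2)] If $P$ is poly-$\Z$, then $\Q[P]$ is an Ore domain and $\rk_P$ is the rank over its skew field of fractions $\D(P)$.
\item[(R3)] If $G_1\supset G_2\supset\cdots$ are normal subgroups of $G$ with trivial intersection and poly-$\Z$ quotients, then $\rk_G(A)=\lim_j\rk_{G/G_j}(A)$. This is a case of Schick's approximation theorem \cite{Sc01}.
\end{enumerate}

Subgroups and finite products of poly-$\Z$ groups are poly-$\Z$. So a finitely generated residually poly-$\Z$ group $G$ has a chain as in (R3). The sequence in (R3) consists of integers, so it is eventually constant. In particular $\rk_G$ takes integer values, that is, $G$ satisfies the Atiyah conjecture. This has the following consequences, for which we refer to \cite[Section~3]{FL19}.

\begin{enumerate}
\item[(R4)] The ring $\Q[G]$ is contained in a skew field $\D(G)$, and $\rk_G$ is the rank over $\D(G)$. Let $\phi\colon G\to\Z$ be an epimorphism with kernel $N$ and let $\phi(\mu)=1$. Then $E=\D(N)$ is a skew subfield of $\D(G)$. Together with $\mu^{\pm1}$ it generates a skew Laurent polynomial ring $\Lambda_\phi=E[\mu^{\pm1}]$, whose skew field of fractions is $\D(G)$. If $X$ is a finite connected complex with fundamental group $G$, then
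\[ b_i^{(2)}(\wti X;N)=\dim_E H_i\big(\Lambda_\phi\otimes_{\Z[G]}C_*(\wti X)\big). \]
\end{enumerate}

\subsection{An upper bound for finite representations}

\begin{lemma}\label{lem:upper}
Let $G$ be a finitely generated residually poly-$\Z$ group, let $A$ be a matrix over $\Q[G]$ and let $\alpha$ be a finite representation of dimension $k$. Then $\rank\alpha(A)\leq k\cdot\rk_G(A)$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $A$ under the ring homomorphism $\Q[G]\to M_k(\Q[G])$ given by $g\mapsto\alpha(g)g$. The automorphism $vg\mapsto v\alpha(g)g$ of $\Q[G]^k$, where $v\in\Q^k$ and $g\in G$, is linear over the group ring of $\ker\alpha$. It intertwines the sum of $k$ copies of $A$ with $B$. Hence (R1) gives $\rk_G(B)=k\cdot\rk_G(A)$.

The augmentation sends $B$ to $\alpha(A)$. Put $r=\rank\alpha(A)$ and choose an $r\times r$ submatrix $B'$ of $B$ whose augmentation is invertible. By a theorem of Strebel \cite{St74}, a square matrix over the rational group ring of a poly-$\Z$ group is injective if its augmentation is invertible; see also \cite[Proposition~2.10]{COT03}. So $\rk_P(B')=r$ for every poly-$\Z$ quotient $P$ of $G$. Now (R3) gives $\rk_G(B)\geq r$.
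\end{proof}

\section{Finite representations of poly-$\Z$ groups}\label{section:ranks}

The goal of this section is to prove Theorem~\ref{thm:ranks}. Most of the work goes into the following proposition.

\begin{proposition}\label{prop:poly}
Let $P$ be a poly-$\Z$ group and let $A$ be a square matrix over $\Q[P]$ that is invertible over $\D(P)$. Then there exists a finite representation $\alpha$ of $P$ such that $\alpha(A)$ is invertible.
\end{proposition}

We prepare the proof with two lemmas. The standard facts on polycyclic groups that we use can be found in \cite{Se83}.

\subsection{Abelian normal subgroups with many cyclic quotients}

\begin{lemma}\label{lem:normal}
Every non-trivial poly-$\Z$ group has a subgroup $P$ of finite index with a non-trivial free abelian normal subgroup $M$ such that the following hold:
\begin{enumerate}
\item $P/M$ is poly-$\Z$.
\item For any finite subset $S\subset M$ there is a subgroup $L\subset M$, normal in $P$, such that $M/L$ is finite cyclic and $S\to M/L$ is injective.
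\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ be the last non-trivial term of the derived series of the given group. It is free abelian of finite rank. By the Lie--Kolchin--Mal'cev theorem some subgroup $P_1$ of finite index acts on $M_0\otimes\C$ by triangular matrices. Then $[P_1,P_1]$ fixes a non-zero vector of $M_0\otimes\C$, and hence also one of $M_0\otimes\Q$. Therefore the elements of $M_0\cap P_1$ that commute with $[P_1,P_1]$ form a non-trivial normal subgroup of $P_1$. Inside it we choose a non-trivial subgroup $M$, normal in $P_1$, of minimal rank.

The conjugation action of $P_1$ generates a commutative algebra $K$ of endomorphisms of $M\otimes\Q$. By minimality $M\otimes\Q$ is a simple $K$-module. Thus $K$ is a number field and $M\otimes\Q$ is one-dimensional over $K$. We may identify $M$ with a subgroup of the ring of integers $\mathcal O_K$, on which $P_1$ acts by multiplication by units of $\mathcal O_K$.

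There are infinitely many prime ideals $\mathfrak p\subset\mathcal O_K$ whose residue field has prime order. Given $S$, we choose one that contains no difference of two distinct elements of $S$. Then $L=M\cap\mathfrak p$ is normal in $P_1$ and has the properties in (2). Finally, the polycyclic group $P_1/M$ has a poly-$\Z$ subgroup of finite index. We take $P$ to be its preimage.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $M\subset P$ be as in Lemma~\ref{lem:normal} and let $b\in\Q[M]$ be non-zero. Then there exists a finite representation $\beta$ of $P$ such that $\beta(b)$ is invertible.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:normal}~(2) to the support of $b$ and put $C=M/L$. The image of $b$ in $\Q[C]$ is non-zero. The algebra $\Q[C]$ is a product of cyclotomic fields, one for each divisor of $|C|$. So there is a primitive idempotent $e\in\Q[C]$ such that $be$ is a unit of the field $\Q[C]e$. Since $C$ is cyclic, every automorphism of $C$ fixes $e$.

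The polycyclic group $P/L$ is residually finite. Hence it has a finite quotient $Q$ into which $C$ injects. As $C$ is normal in $Q$, the idempotent $e$ is central in $\Q[Q]$. We let $\beta$ be the representation of $P$ on $\Q[Q]e$ by right multiplication.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We argue by induction on the Hirsch length of $P$. The case of the trivial group is clear. By (R1) and (R2) we may replace $P$ by a subgroup of finite index, so we assume that $P$ and $M$ are as in Lemma~\ref{lem:normal}. Clearing denominators in $A^{-1}$ we find a matrix $Y$ over $\Q[P]$ and a non-zero $a\in\Q[P]$ such that $AY=a\cdot I$. It suffices to find a finite representation in which $a$ is invertible.

We write $a=a_1g_1+\dots+a_rg_r$, where the $a_j\in\Q[M]$ are non-zero and the $g_j\in P$ have distinct images $\bar g_j$ in $P/M$. Lemma~\ref{lem:abelian}, applied to $a_1\cdots a_r$, gives a finite representation $\beta$ of $P$, say of dimension $k$, in which every $a_j$ is invertible. Consider the matrix
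\[ B=\sum_{j=1}^r\beta(a_jg_j)\,\bar g_j\ \in\ M_k(\Q[P/M]). \]
It is the image of $a$ under the ring homomorphism given by $g\mapsto\beta(g)\bar g$.

We claim that $B$ is injective. Let $v=\sum_h v_hh$ be a non-zero element of $\Q[P/M]^k$, where $v_h\in\Q^k$. The poly-$\Z$ group $P/M$ is left-orderable, so it has the unique product property. Thus some element of $P/M$ can be written in exactly one way as $h\bar g_j$ with $v_h\neq0$. Its coefficient in $vB$ is $v_h\beta(a_jg_j)$, which is non-zero. This proves the claim.

Since $\Q[P/M]$ is an Ore domain, $B$ is invertible over $\D(P/M)$. By induction there is a finite representation $\gamma$ of $P/M$ such that $\gamma(B)$ is invertible. But $\gamma(B)=(\beta\otimes\gamma)(a)$, and $\beta\otimes\gamma$ is a finite representation of $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranks}}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
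By (R1) we may assume that $G$ is residually poly-$\Z$. By (R3) there is a poly-$\Z$ quotient $P$ of $G$ with $\rk_P(A_j)=\rk_G(A_j)$ for all $j$. So we may assume that $G=P$.

Put $r_j=\rk_P(A_j)$. We perform Gaussian elimination over $\D(P)$ and clear denominators. This gives square matrices $X_j$, $Y_j$ and $D_j$ over $\Q[P]$, all invertible over $\D(P)$ and with $D_j$ of size $r_j$, such that
\[ X_jA_jY_j=\begin{pmatrix}D_j&0\\0&0\end{pmatrix}. \]
We apply Proposition~\ref{prop:poly} to the block sum of all the $X_j$, $Y_j$ and $D_j$. In the resulting representation $\alpha$, of dimension $k$ say, each of them is invertible. Hence $\rank\alpha(A_j)=kr_j$.
\end{proof}

\section{Twisted Alexander polynomials and $L^2$-Euler characteristics}\label{section:tap}

\subsection{Twisted Alexander polynomials}\label{section:deftap}
Let $X$ be a finite connected CW-complex with fundamental group $G$, let $\phi\in H^1(X;\Z)$, and let $\alpha\colon G\to\GL(k,\F)$ be a representation over a field. We write $\alpha\otimes\phi$ for the representation $g\mapsto\alpha(g)t^{\phi(g)}$. It makes $\F[t^{\pm1}]^k$ into a right $\Z[G]$-module. The \emph{twisted Alexander polynomial} $\Delta^\alpha_{X,\phi,i}$ is the order of the $\F[t^{\pm1}]$-module
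\[ H_i\big(\F[t^{\pm1}]^k\otimes_{\Z[G]}C_*(\wti X)\big). \]
For $i=0,1$ it depends on $X$ only through $G$, and we also write $\Delta^\alpha_{G,\phi,i}$.

The \emph{degree} of a non-zero Laurent polynomial is its highest exponent minus its lowest exponent, and $\deg0=\infty$. So $\deg\Delta^\alpha_{X,\phi,i}$ is the dimension over $\F$ of the above module.

\subsection{Degrees of determinants}\label{section:degrees}
In this subsection and the next, $G$ is finitely generated and residually poly-$\Z$. We call a square matrix $A$ over $\Z[G]$ \emph{full} if it is invertible over $\D(G)$. For such a matrix and an epimorphism $\phi\colon G\to\Z$ we define, in the notation of (R4),
\[ w_A(\phi):=\dim_E\coker\big(A\colon\Lambda_\phi^n\to\Lambda_\phi^n\big). \]
This is a non-negative integer. We set $w_A(m\phi):=|m|\,w_A(\phi)$ for $m\in\Z$.

\begin{proposition}\label{prop:degree}
The following hold:
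\begin{enumerate}
\item Let $A$ be full, let $\phi\neq0$ and let $\alpha$ be a finite representation of dimension $k$ with $\det(\alpha\otimes\phi)(A)\neq0$. Then
\[ \deg\det(\alpha\otimes\phi)(A)\leq k\cdot w_A(\phi). \]
\item Given finitely many pairs $(A,\phi)$ with $A$ full and $\phi\neq0$, there is a finite representation $\alpha$ such that for each pair the determinant is non-zero and equality holds in (1).
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides are homogeneous in $\phi$, so we assume that $\phi$ is onto. We choose $\mu$ with $\phi(\mu)=1$. After multiplying the $n\times n$ matrix $A$ by a power of $\mu$ we have $A=A_0+\dots+A_d$, where the entries of $A_i$ are supported on $\phi^{-1}(i)$. We put $A_i=0$ for all other $i$. For $m\geq1$ consider the block triangular matrices
\[ T_m^+=\big(A_{j-i}\big)_{0\leq i,j<m}\qquad\text{and}\qquad T_m^-=\big(A_{d-j+i}\big)_{0\leq i,j<m} \]
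over $\Z[G]$. We will express both sides of (1) through the ranks of these matrices.

First let $\alpha$ be a finite representation of dimension $k$ and put $A(t)=(\alpha\otimes\phi)(A)=\sum_i\alpha(A_i)t^i$. Let $t^{e_1^+},\dots,t^{e_{nk}^+}$ be the elementary divisors of $A(t)$ over $\Q[[t]]$, where an exponent $\infty$ stands for a zero divisor entry $0$. Define $e_j^-$ in the same way for $t^dA(t^{-1})$. The matrices $\alpha(T_m^\pm)$ describe the actions of $A(t)$ and $t^dA(t^{-1})$ on $(\Q[t]/t^m)^{nk}$. Therefore
\begin{equation}\label{eq:finite}
mnk-\rank\alpha(T_m^\pm)=\sum_j\min\{m,e_j^\pm\}.
\end{equation}
Moreover $\det A(t)\neq0$ if and only if all the $e_j^\pm$ are finite, and in that case
\begin{equation}\label{eq:finitedeg}
\deg\det A(t)=nkd-\sum_je_j^+-\sum_je_j^-.
\end{equation}

Now we repeat this over $E=\D(\ker\phi)$. The skew power series rings $E[[\mu]]$ and $E[[\mu^{-1}]]$ are discrete valuation rings, and their skew fields of fractions contain $\D(G)$. Elementary row and column operations over these rings bring $A$ and $A\mu^{-d}$ into diagonal form. Let $f_1^+,\dots,f_n^+$ and $f_1^-,\dots,f_n^-$ be the valuations of the diagonal entries. They are finite because $A$ is full. The action of $A$ on the left $E$-vector space $(E[[\mu]]/\mu^m)^n$ has the matrix $(\mu^iA_{j-i}\mu^{-j})_{i,j}$. This differs from $T_m^+$ by invertible diagonal matrices, so its rank over $E$ is $\rk_G(T_m^+)$. The same applies to $A\mu^{-d}$ and $T_m^-$. Thus
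\begin{equation}\label{eq:ltwo}
mn-\rk_G(T_m^\pm)=\sum_j\min\{m,f_j^\pm\}.
\end{equation}

The lowest and the highest exponent of $\mu$ extend to homomorphisms $\low$ and $\high$ from $\D(G)^\times$ to $\Z$. They extend further to the non-zero elements of $E((\mu))$ and $E((\mu^{-1}))$, respectively. We evaluate them on the Dieudonn\'e determinant of $A$. The two diagonal forms give $\low(\det A)=\sum_jf_j^+$ and $\high(\det A)=nd-\sum_jf_j^-$. The ring $\Lambda_\phi$ is Euclidean, so $A$ can also be diagonalized by elementary operations over $\Lambda_\phi$. This shows that $w_A(\phi)=\high(\det A)-\low(\det A)$. Hence
\begin{equation}\label{eq:ltwodeg}
w_A(\phi)=nd-\sum_jf_j^+-\sum_jf_j^-.
\end{equation}

To prove (1) we apply Lemma~\ref{lem:upper} to $T_m^\pm$ with $m$ large. By \eqref{eq:finite} and \eqref{eq:ltwo} we get $\sum_je_j^\pm\geq k\sum_jf_j^\pm$. We conclude by comparing \eqref{eq:finitedeg} with \eqref{eq:ltwodeg}.

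To prove (2) we choose $m$ larger than all the $f_j^\pm$. We apply Theorem~\ref{thm:ranks} to the matrices $T_m^\pm$ and $T_{m+1}^\pm$ of all the given pairs at once. For the resulting $\alpha$ and for each pair we have
\[ \sum_j\min\{m,e_j^\pm\}=k\sum_jf_j^\pm=\sum_j\min\{m+1,e_j^\pm\}. \]
This forces $e_j^\pm\leq m$ for all $j$. So the determinant is non-zero, and $\sum_je_j^\pm=k\sum_jf_j^\pm$, as required.
\end{proof}

\subsection{One representation for all classes}
We now pass from finitely many classes to all of them. As in \cite{FV15}, we use a generic character to prevent cancellation when a polynomial in several variables is specialized.

\begin{proposition}\label{prop:all}
Given finitely many full matrices, there is a finite representation $\alpha$, of dimension $k$ say, such that for each of these matrices $A$ and every non-zero $\phi\in H^1(G;\Z)$ we have
\[ \deg\det(\alpha\otimes\phi)(A)=k\cdot w_A(\phi). \]
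\end{proposition}

\begin{proof}
Write $H=H(G)$. We may assume that $H\neq0$. Let $\beta$ be a finite representation of dimension $k$. Applying $g\mapsto\beta(g)[g]$ to a full matrix $A$ and taking the determinant gives an element $\delta=\sum_hc_hh\in\Q[H]$. Suppose that $\delta\neq0$. For $\phi\in H^1(G;\R)$ let $y_{A,\beta}(\phi)$ be the length of the image under $\phi$ of the Newton polytope of $\delta$. This defines a seminorm.

For a face $\sigma$ of the Newton polytope put $\delta_\sigma=\sum_{h\in\sigma}c_hh$. Characters of finite order are Zariski dense in $\operatorname{Hom}(H,\C^\times)$. So there is one, say $\chi$, with $\chi(\delta_\sigma)\neq0$ for all faces $\sigma$. Let $\nu$ be the degree of the field $\Q(\chi)$ generated by its values. We view this field as a rational representation of $G$ and put $\beta^\chi=\beta\otimes\Q(\chi)$. This is a finite representation of dimension $k\nu$. For any $\phi\in H^1(G;\Z)$ the determinant of $(\beta^\chi\otimes\phi)(A)$ is the product of the Galois conjugates of $\sum_hc_h\chi(h)t^{\phi(h)}$. The two extreme coefficients of this polynomial are of the form $\chi(\delta_\sigma)$. Therefore
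\begin{equation}\label{eq:twist}
\deg\det(\beta^\chi\otimes\phi)(A)=\nu\cdot y_{A,\beta}(\phi).
\end{equation}
One character $\chi$ can be chosen to serve finitely many matrices $A$.

By \eqref{eq:twist} and Proposition~\ref{prop:degree}~(1) we have $\frac1ky_{A,\beta}\leq w_A$ on $H^1(G;\Z)$. On the other hand $y_{A,\beta}(\phi)\geq\deg\det(\beta\otimes\phi)(A)$ whenever this determinant is non-zero. So by Proposition~\ref{prop:degree}~(2) the function $w_A$ is the supremum of the seminorms $\frac1ky_{A,\beta}$. In particular it extends to a seminorm on $H^1(G;\R)$. A seminorm that takes integer values on a lattice is the maximum of finitely many integral linear forms \cite{Th86,dlS16}. Thus $H^1(G;\R)$ is a union of finitely many top-dimensional convex cones on each of which $w_A$ is linear.

For each of the given matrices we pick a non-zero integral class in the interior of each of its cones. Let $\beta$ be the representation that Proposition~\ref{prop:degree}~(2) provides for these finitely many pairs. On each cone the function $\frac1ky_{A,\beta}-w_A$ is convex and non-positive, and it vanishes at an interior point. Hence it vanishes identically. By \eqref{eq:twist} the representation $\alpha=\beta^\chi$ has the required property.
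\end{proof}

\subsection{Proof of Theorems~\ref{thm:complexes} and~\ref{mainthm}}
The following lemma is a version of Turaev's method of computing torsion from submatrices \cite[Section~2]{Tu01}.

\begin{lemma}\label{lem:euler}
Let $\Lambda$ be a skew Laurent polynomial ring over a skew field $E$, and let $C_*$ be a finite complex of finitely generated free $\Lambda$-modules. Suppose that $C_i=C_i'\oplus C_i''$ with free summands, and that each component $A_i\colon C_i''\to C_{i-1}'$ of the boundary map is an injection between modules of equal rank. Then $H_*(C)$ has finite dimension over $E$, and
\[ \sum_i(-1)^{i+1}\dim_EH_i(C)=\sum_i(-1)^i\dim_E\coker A_i. \]
\end{lemma}

\begin{proof}
The modules $S_i=C_i''+\partial C_{i+1}''$ form a subcomplex. It is acyclic because $\partial$ is injective on each $C_i''$. The quotient $C_i/S_i$ is isomorphic to $\coker A_{i+1}$, which has finite dimension over $E$. The formula follows by computing the Euler characteristic of $C_*/S_*$.
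\end{proof}

If $X_0\to X$ is a connected covering of finite degree $m$, then the multiplicativity of $L^2$-Betti numbers gives
\begin{equation}\label{eq:cover}
x_{X_0}(\phi|_{\pi_1(X_0)})=m\cdot x_X(\phi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complexes}]
Suppose first that $G$ is residually poly-$\Z$. The complex $\D(G)\otimes_{\Z[G]}C_*(\wti X)$ is acyclic. For each $i$ choose a set of $i$-cells whose boundaries form a basis for the image of the $i$-th boundary map of this complex. Let $C_i''\subset C_i(\wti X)$ be spanned by the chosen cells and let $C_i'$ be spanned by the remaining ones. Over $\D(G)$ the cycles in degree $i$ are a complement to $C_i''$. Hence the components $A_i\colon C_i''\to C_{i-1}'$ of the boundary maps are full square matrices.

We apply Lemma~\ref{lem:euler} with $\Lambda=\Lambda_\phi$. Together with (R4) it shows that the $L^2$-Betti numbers in the definition of $x_X$ are finite, and that
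\[ x_X(\phi)=\sum_i(-1)^iw_{A_i}(\phi). \]
Let $\alpha$ be the representation that Proposition~\ref{prop:all} provides for the matrices $A_i$. For $\phi\neq0$ we apply Lemma~\ref{lem:euler} again, now with $\Lambda=\Q[t^{\pm1}]$. We find that all $\Delta^\alpha_{X,\phi,i}$ are non-zero and that
\[ \sum_i(-1)^{i+1}\deg\Delta^\alpha_{X,\phi,i}=\sum_i(-1)^i\deg\det(\alpha\otimes\phi)(A_i)=k\cdot x_X(\phi). \]

In general we choose a finite covering $X_0\to X$, of degree $m$ say, with residually poly-$\Z$ fundamental group. Let $\beta$ be a representation as above for $X_0$ and let $\alpha$ be the induced representation of $G$. By Shapiro's lemma $\Delta^\alpha_{X,\phi,i}$ is the corresponding polynomial of $X_0$ twisted by $\beta$. Since $\dim\alpha=m\dim\beta$, the theorem follows from \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The group $G$ is residually poly-$\Z$. It is the fundamental group of the mapping torus $X$ of a self-map of a finite graph, and $X$ is $L^2$-acyclic by \cite[Theorem~1.39]{Lu02}. Let $\alpha$ be as in Theorem~\ref{thm:complexes}. As $X$ is 2-dimensional, its second twisted homology is a submodule of a free $\Q[t^{\pm1}]$-module. It is also torsion, so it is zero. Only the terms with $i=0,1$ remain in the formula.
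\end{proof}

\section{The profinite completion and the Thurston norm}\label{section:profinite}

\subsection{Groups of deficiency one}
We call a group $G$ \emph{admissible} if it is virtually residually poly-$\Z$, has a finite presentation of deficiency one, and satisfies $b_1^{(2)}(G)=0$. Free-by-cyclic groups are admissible, and so are subgroups of finite index in admissible groups.

The 2-complex $X$ of such a presentation has Euler characteristic zero, so it is $L^2$-acyclic. As in the last proof, the second homology does not contribute to $x_X$. Thus for an epimorphism $\phi$ we have
\[ x_X(\phi)=b_1^{(2)}(\ker\phi)-b_0^{(2)}(\ker\phi), \]
and we may write $x_G$ for $x_X$. Given $\alpha\colon G\to\GL(k,\Z)$ and a prime $p$, we write $\alpha_p$ for the reduction of $\alpha$ modulo $p$.

\begin{lemma}\label{lem:modp}
Let $G$ be admissible and residually poly-$\Z$, and let $\phi\in H^1(G;\Z)$ be non-zero. Then the following hold:
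\begin{enumerate}
\item If $\alpha\colon G\to\GL(k,\Z)$ has finite image and $\Delta^{\alpha_p}_{G,\phi,1}\neq0$, then
\[ \deg\Delta^{\alpha_p}_{G,\phi,1}-\deg\Delta^{\alpha_p}_{G,\phi,0}\leq k\cdot x_G(\phi). \]
\item There exist $\alpha$ and $p$ as in (1) for which equality holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a presentation of deficiency one and a generator $s$ with $\phi(s)\neq0$. Let $A$ be the square matrix obtained from the Fox matrix by deleting the column of $s$. Since $s-1$ is invertible in $\D(G)$, the 1-cycles over $\D(G)$ project isomorphically onto the span of the other generators. So $A$ is full, and Lemma~\ref{lem:euler} gives
\[ x_G(\phi)=w_A(\phi)-|\phi(s)|. \]
The determinant of $(\alpha_p\otimes\phi)(s-1)$ is non-zero and has degree $k|\phi(s)|$. The same reasoning therefore applies over $\F_p(t)$. It shows that $\Delta^{\alpha_p}_{G,\phi,1}\neq0$ if and only if $\det(\alpha_p\otimes\phi)(A)\neq0$, and that in this case
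\[ \deg\Delta^{\alpha_p}_{G,\phi,1}-\deg\Delta^{\alpha_p}_{G,\phi,0}=\deg\det(\alpha_p\otimes\phi)(A)-k|\phi(s)|. \]
The determinant on the right is the reduction of $\det(\alpha\otimes\phi)(A)\in\Z[t^{\pm1}]$. A non-zero reduction has at most the original degree, and it has the same degree for all large $p$. The two statements now follow from the two parts of Proposition~\ref{prop:degree}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profinite}}
We use the following result of Boileau--Friedl \cite[Proposition~3.4]{BF20}. Let $\phi\neq0$, let $\gamma\colon G\to\GL(k,\F_p)$ be a representation, and let $V_n$ be the finite $G$-module $\F_p^k\otimes\F_p[\Z/n]$, where $G$ acts through $\gamma$ and through $\phi$ modulo $n$. Then
\begin{equation}\label{eq:bf}
\begin{aligned}
\deg\Delta^\gamma_{G,\phi,0}&=\sup_n\ \dim H_0(G;V_n),\\
\deg\Delta^\gamma_{G,\phi,1}&=\sup_n\ \big(\dim H_1(G;V_n)-\dim H_0(G;V_n)\big).
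\end{aligned}
\end{equation}
For $\phi\colon G\to\Z$ we denote by $\what\phi\colon\what G\to\what\Z$ its continuous extension.

\begin{theorem}\label{thm:admissible}
Let $G_1$ and $G_2$ be admissible groups and let $f\colon\what{G_1}\to\what{G_2}$ be an isomorphism. Let $\phi_j\in H^1(G_j;\Z)$ be classes such that $\what{\phi_2}\circ f=u\cdot\what{\phi_1}$ for some $u\in\what\Z^\times$. Then $x_{G_1}(\phi_1)=x_{G_2}(\phi_2)$.
\end{theorem}

\begin{proof}
We may assume that the classes are non-zero. Choose an open subgroup $U\subset\what{G_1}$ so small that $G_1\cap U$ and $G_2\cap f(U)$ are residually poly-$\Z$. These two subgroups have the same index, and $f$ identifies their profinite completions. By \eqref{eq:cover} we may therefore assume that $G_1$ and $G_2$ are residually poly-$\Z$.

Let $\alpha\colon G_2\to\GL(k,\Z)$ and $p$ be given by Lemma~\ref{lem:modp}~(2) for $\phi_2$. Since $\alpha$ has finite image it extends to $\what{G_2}$. Composing with $f$ we obtain a representation $\beta\colon G_1\to\GL(k,\Z)$ with finite image.

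Let $V_n$ be the $G_2$-module defined by $\alpha_p$ and $\phi_2$, and let $W_n$ be the $G_1$-module defined by $\beta_p$ and $\phi_1$. Multiplication by $u$ is an automorphism of $\Z/n$. Hence the pull-back of $V_n$ along $f$ is isomorphic to $W_n$. In degrees $0$ and $1$ the cohomology of a finitely generated group with finite coefficients is that of its profinite completion \cite[Section~I.2.6]{Se97}. Homology is dual to cohomology with coefficients in the dual module. So we obtain
\[ \dim H_i(G_1;W_n)=\dim H_i(G_2;V_n)\qquad\text{for }i=0,1\text{ and all }n. \]
By \eqref{eq:bf} the polynomials $\Delta^{\beta_p}_{G_1,\phi_1,i}$ and $\Delta^{\alpha_p}_{G_2,\phi_2,i}$ have the same degree for $i=0,1$. In particular $\Delta^{\beta_p}_{G_1,\phi_1,1}\neq0$. Now Lemma~\ref{lem:modp}~(1) yields $x_{G_2}(\phi_2)\leq x_{G_1}(\phi_1)$. The opposite inequality follows by applying the argument to $f^{-1}$.
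\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
For an integral class $\phi$ we apply Theorem~\ref{thm:admissible} with $\phi_2=\phi$ and $\phi_1=f_0^*\phi$. Two seminorms that agree on a lattice are equal, so the statement holds for all real classes.
\end{proof}

Any two continuous epimorphisms from $\what G$ to $\what\Z$ differ by a unit when $b_1(G)=1$. So Theorem~\ref{thm:admissible} has the following consequence, in which neither regularity nor fiberedness is assumed.

\begin{corollary}\label{cor:b1}
Let $G_1$ and $G_2$ be admissible groups with first Betti number one, and let $\phi_j\colon G_j\to\Z$ be epimorphisms. If $\what{G_1}\cong\what{G_2}$, then $x_{G_1}(\phi_1)=x_{G_2}(\phi_2)$.
\end{corollary}

Our argument leaves the following question open.

\begin{question}
Let $G_1$ and $G_2$ be free-by-cyclic groups with isomorphic profinite completions. Is there always a linear isomorphism $H^1(G_2;\Q)\to H^1(G_1;\Q)$ that preserves the Thurston norm?
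\end{question}

\end{document}
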